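\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\E{\mathbf{E}}
\newcommand\Pb{\mathbf{P}}
\newcommand\D{\mathcal{D}}
\newcommand\En{\mathcal{E}}
\newcommand\eps\varepsilon
\newcommand\dx{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Pesin's Formula for Random Lipschitz Maps on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Pesin's formula for i.i.d.\ compositions of maps of $\R^d$ with an absolutely continuous invariant probability measure, without assuming any continuity of the derivative. It suffices that the maps are locally bi-Lipschitz with log-integrable constants and that the centre-stable space is random. In the plane the latter means only that the stable line is not determined by the starting point. The noise may take finitely many values. Without the randomness condition we prove the formula under one logarithmic moment condition on a Taylor estimate; this contains the theorems of Biskamp and of Bru\'e, Colombo and Johansson. An example shows that the randomness condition cannot be dropped from the first result and that the moment cannot be lowered in the second. We apply the results to stochastic flows with Lipschitz coefficients.
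\end{abstract}

\section{Introduction}

The entropy of a dynamical system is the rate at which an observer, who sees the state with finite precision, keeps learning about the initial point. The Lyapunov exponents are the rates at which infinitesimal errors grow. Pesin's formula says that, for an absolutely continuous invariant measure, the entropy is the mean sum of the positive exponents. Pesin \cite{Pesin} proved it with stable manifolds, and Ma\~n\'e \cite{Mane} gave a proof without them. The upper bound on the entropy needs only one derivative \cite{Ruelle78}. For the lower bound both proofs use H\"older continuity of the derivative to pass from infinitesimal to finite errors. For $C^1$ maps there are results for generic conservative diffeomorphisms, and under a dominated or continuous invariant splitting \cite{Tahzibi,SunTian,BLT}.

For random diffeomorphisms of a compact manifold the formula is due to Ledrappier and Young \cite{LYa}; see also \cite{Kifer,LiuQian}. Biskamp \cite{Biskamp} proved it for i.i.d.\ $C^2$ diffeomorphisms of $\R^d$ under five integrability assumptions, which involve the first and second derivatives of the maps and of their inverses. On non-compact spaces even the upper bound can fail \cite{Riquelme}; sufficient conditions for it are given in \cite{LiaoQiu,LianZhang}. Recently Bru\'e, Colombo and Johansson treated invertible maps of the torus that are regular only in the sense of Lusin and preserve a density bounded above and below. They obtained the upper bound from a Lipschitz estimate \cite{BCJ1}, and the formula from an additional $C^{1,\vartheta}$ estimate \cite{BCJ2}.

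In this article we show that randomness can replace every hypothesis beyond first order. Let $k$ be the number of positive exponents. Theorem \ref{thm:main}(ii) gives Pesin's formula for locally bi-Lipschitz random maps, unless some non-random $k$-plane almost surely meets the centre-stable space. As far as we know this is new even for finitely many area-preserving $C^1$ diffeomorphisms of the two-torus. Theorem \ref{thm:main}(i) needs no randomness. It removes all assumptions of \cite{Biskamp} on inverses, determinants and iterates, lowers the smoothness to the Lusin $C^{1,\vartheta}$ class, and allows non-invertible maps.

After some preliminaries (Section \ref{sec:prelim}) we state the theorem in Section \ref{sec:rds}. To prove (ii) we follow the conditional law of the current position, given the noise and the observations made so far. The dynamics decreases an energy of this law at a rate given by the sum of the positive exponents (Section \ref{sec:energy}). New observations increase it at most at the rate of the entropy, and it is bounded below. This yields the lower bound in Section \ref{sec:proof}. There we also prove (i), by a variant of Ma\~n\'e's method, and the upper bound, by Ruelle's counting argument. Section \ref{sec:example} contains the example and Section \ref{sec:flows} treats stochastic flows.

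Potential-theoretic arguments for random maps go back to \cite{LYb}, where the noise has densities. Here the law of the centre-stable space may be very singular, and the main work is an estimate of Marstrand type for this law (Section \ref{sec:linear}). Related projection theorems for thin sets of directions are proved in \cite{Orponen,Wu,OS,CSWZ}. We need a version for measurable cocycles and prove it directly. The proof borrows Furstenberg's scale-invariant distributions of measures \cite{Furstenberg}. It also uses the idea, known from the drift arguments of \cite{BQ,BRH}, that two futures with a common past force translation invariance. The alternative between random and non-random stable directions is taken from \cite{BRH}.

Two limits should be noted. The maps in our example are piecewise affine bijections, so the example shows sharpness in the class considered here and not among diffeomorphisms. Also, we do not claim that our randomness condition is the weakest possible one when $d\geq3$.

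\section{Preliminaries}\label{sec:prelim}

For $m\in\Z$ let $\D_m$ be the partition of $\R^d$ into half-open dyadic cubes of side $2^{-m}$, and let $\D_m(x)$ be the cube containing $x$. The image of a measure $\eta$ under a map $g$ is written $g\eta$. Unless stated otherwise, $C$ is a constant that depends only on $d$ and may change from line to line. All measures are completed.

\subsection{Conditional Entropy}

We use the chain rule for conditional entropy freely. A random variable $l$ with values in $\{0,1,\dots\}$ has $H(l)\leq1+\log(1+\E l)$, by comparison with the geometric law. So if $\xi$ can take at most $e^l$ values once $\mathcal G$ and $l$ are given, then
\begin{equation}\label{eq:count}
H(\xi\mid\mathcal G)\leq \E l+1+\log(1+\E l).
\end{equation}

\subsection{Energies of Measures}

For $0<s<d$, $0<\beta\leq1$ and a finite measure $\eta$ on $\R^d$ put
\[
e_m(\eta)=2^{ms\beta}\sum_{Q\in\D_m}\eta(Q)^{1+\beta}=\int\big(2^{ms}\eta(\D_m(z))\big)^\beta\dx\eta(z),\qquad
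\En(\eta)=\sum_{m\in\Z}e_m(\eta).
\]
The energy $\En(\eta)$ is finite if $\eta$ has a bounded density. It is at least $1$ if $\eta$ is a probability measure on a cube of $\D_0$. We have
\begin{equation}\label{eq:add}
\sum_ie_m(\eta_i)\leq e_m\Big(\sum_i\eta_i\Big)\leq J^\beta\sum_ie_m(\eta_i).
\end{equation}
The first inequality always holds. The second follows from H\"older's inequality if each cube of $\D_m$ is charged by at most $J$ of the $\eta_i$.

\begin{lemma}\label{lem:cover}
Let $g,g'$ be measurable maps from a space with a finite measure $\rho$ to $\R^d$. Suppose that $g'(g^{-1}Q)$ meets at most $J$ cubes of $\D_m$ for every $Q\in\D_m$. Then $e_m(g\rho)\leq J^\beta e_m(g'\rho)$.
\end{lemma}

\begin{proof}
Split $\rho$ according to the cube that contains the value of $g'$, and apply the second inequality of \eqref{eq:add} to the images of the pieces under $g$. A piece of mass $p$ contributes at most $2^{ms\beta}p^{1+\beta}$ to the sum.
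\end{proof}

\subsection{Gaussian Observations}\label{sec:gauss}

Let $\eta\neq0$ be a finite measure on $\R^d$ and let $Z$ have law $\eta/\eta(\R^d)$. Let $S$ be a matrix with $d$ columns and $G$ a standard normal vector independent of $Z$. The \emph{observation with matrix $S$} is the random polynomial
\[
\gamma(v)=\tfrac12|Sv|^2+\langle G,Sv\rangle .
\]
Its \emph{form} is $q_\gamma(v)=|Sv|^2$ and its \emph{datum} is $Y=SZ-G$. If $p(\cdot\mid z)$ is the density of $Y$ given $Z=z$, then
\begin{equation}\label{eq:bayes}
e^{-\gamma(z-Z)}=p(Y\mid z)/p(Y\mid Z).
\end{equation}
Hence $\gamma(z-Z)-\min\gamma$ is a function of $Y$ and $z$. The variable $-2\min\gamma$ has a $\chi^2$ law with at most $d$ degrees of freedom. Observations are called independent if their vectors $G$ are. A sum of independent observations is an observation, whose datum is the list of their data. Put
\[
I(\gamma)=-\log\int e^{-\gamma(z-Z)}\dx\eta(z).
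\]

\begin{lemma}\label{lem:gauss}
Let $R\geq1$ and let $q_\gamma$ be positive definite.
\begin{enumerate}
\item[(i)] $\E[\eta(Z+RB)/\eta(Z+B)]\leq CR^d$ for every ellipsoid $B$ centred at $0$.
\item[(ii)] $\|I(\gamma)+\log\eta(Z+B_\gamma)\|_{L^4}\leq C$, where $B_\gamma=\{q_\gamma\leq1\}$.
\item[(iii)] If $\gamma'$ is independent of $\gamma$ and $q_{\gamma'}\leq Rq_\gamma$, then $\|I(\gamma+\gamma')-I(\gamma)\|_{L^4}\leq C(1+\log R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of variables $B$, respectively $B_\gamma$, is the unit ball. Tile $\R^d$ by cubes $Q$ of diameter $1/2$. The expectation in (i) is at most $\sum_Q\eta(Q+RB)/\eta(\R^d)\leq CR^d$. In (ii) the linear part of $\gamma$ is $\langle g,v\rangle$ with $g$ standard normal in $\R^d$, and
\[
e^{-1/2-|g|}1_{B_\gamma}(v)\leq e^{-\gamma(v)}\leq e^{|g|^2}e^{-|v|^2/4}.
\]
By (i), $\int e^{-|z-Z|^2/4}\dx\eta(z)/\eta(Z+B_\gamma)$ has expectation at most $C$. This gives (ii). Part (iii) follows from (i) and (ii), because $B_{\gamma+\gamma'}\subset B_\gamma\subset\sqrt{1+R}\,B_{\gamma+\gamma'}$.
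\end{proof}

\section{Entropy and Lyapunov Exponents of Random Maps}\label{sec:rds}

\subsection{Random Dynamical Systems}

Let $(\Omega,\nu)$ be a standard probability space whose elements $f$ act as maps of $\R^d$, with $(f,x)\mapsto fx$ measurable. For $\omega=(f_0,f_1,\dots)\in\Omega^\N$ put $f^n_\omega=f_{n-1}\circ\dots\circ f_0$. Throughout, $\mu$ is an \emph{absolutely continuous} probability measure which is invariant, that is, $\int f\mu\dx\nu(f)=\mu$. Then $\Pb=\nu^\N\times\mu$ is preserved by $F(\omega,x)=((f_1,f_2,\dots),f_0x)$. We write $X_n=f^n_\omega x$.

Our assumptions refer to a measurable function $L:\Omega\times\R^d\to[1,\infty]$ with
\begin{equation}\label{eq:moment}
\log L\in\mathcal L^1(\nu\times\mu).
\end{equation}
For $1\leq\Lambda<\infty$ call two points $x,y$ \emph{$\Lambda$-close for $f$} if $L(f,x)\leq\Lambda$, $L(f,y)\leq\Lambda$ and $|y-x|\leq1/\Lambda$.

\begin{ass}\label{a1}
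$|fy-fx|\leq\Lambda|y-x|$ whenever $x,y$ are $\Lambda$-close for $f$.
\end{ass}

This is assumed from now on. By Lipschitz extension and Rademacher's theorem \cite{EG}, the approximate differential $D_xf$ exists for almost every $(f,x)$, has norm at most $L(f,x)$, and satisfies
\begin{equation}\label{eq:diff}
fy-fx-D_xf(y-x)=o(|y-x|)\quad\text{as $y\to x$ with $L(f,y)$ bounded.}
\end{equation}
We put $L=\infty$ on the exceptional set. The next two assumptions are used separately.

\begin{ass}\label{a2}
There is $\vartheta\in(0,1]$ such that $|fy-fx-D_xf(y-x)|\leq\Lambda|y-x|^{1+\vartheta}$ whenever $x,y$ are $\Lambda$-close for $f$.
\end{ass}

\begin{ass}\label{a3}
$|fy-fx|\geq\Lambda^{-1}|y-x|$ whenever $x,y$ are $\Lambda$-close for $f$.
\end{ass}

Assumption \ref{a3} gives $|(D_xf)^{-1}|\leq L(f,x)$ almost everywhere. For $C^1$ diffeomorphisms, Assumptions \ref{a1} and \ref{a3} hold as soon as $\sup_{B(x,1)}\log^+|Df|$ and $\sup_{B(fx,1)}\log^+|Df^{-1}|$ are integrable. Put
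\[
A_{i,j}=D_{X_{j-1}}f_{j-1}\cdots D_{X_i}f_i,\qquad A_N=A_{0,N},\qquad L_N=\prod_{j<N}L(f_j,X_j)^2 .
\]
By induction along two orbits, the maps $f^N_\omega$ inherit \eqref{eq:diff} and Assumptions \ref{a1} and \ref{a3}, with derivative $A_N$ and with $L_N$ in place of $L$. They inherit Assumption \ref{a2} with $NL_N^2$. We call them the $N$-step system. Fix a large constant $C_0=C_0(d)$ and put
\[
l_N=\lceil2d\log L_N+C_0\rceil .
\]
By \eqref{eq:moment} the variables $l_N/N$ are uniformly integrable.

\begin{lemma}\label{lem:count}
Let $m\geq0$. Given $\omega$, $\D_m(X_0)$ and $l_N=l$, the cube $\D_m(X_N)$ can take at most $e^l$ values.
\end{lemma}

\begin{proof}
On $\{l_N=l\}$ we have $L_N\leq\Lambda:=e^{(l-C_0)/2d}$. Cut $\D_m(X_0)$ into at most $C\Lambda^d$ pieces of diameter at most $2^{-m}/\Lambda$. The points of one piece with $l_N=l$ have an image of diameter at most $2^{-m}$.
\end{proof}

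\subsection{Entropy of Random Maps}

The entropy of the system is
\[
h_\mu=\sup_\xi\lim_{r\to\infty}\frac1rH\big(\xi(X_0),\dots,\xi(X_{r-1})\mid\omega\big),
\]
where $\xi$ runs through the finite partitions of $\R^d$. The supremum can be computed along any increasing sequence of finite partitions that generates the Borel sets. The $N$-step system has entropy $Nh_\mu$. If $\mu$ is a countable convex combination $\sum c_i\mu_i$ of invariant measures, then $h_\mu\geq\sum c_ih_{\mu_i}$. See \cite{Kifer,LiuQian} for these facts. Since $\D_m$ may have infinite entropy, we need the following lemma.

\begin{lemma}\label{lem:entropy}
For every $m\geq0$,
\[
\limsup_{r\to\infty}\frac1rH\big(\D_m(X_1),\dots,\D_m(X_r)\mid\D_m(X_0),\omega\big)\leq h_\mu .
\]
Moreover $h_\mu\leq\liminf_{m\to\infty}H_m$, where $H_m=H(\D_m(X_1)\mid\D_m(X_0),\omega)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count} and \eqref{eq:count}, $H_m<\infty$. Let $\zeta$ consist of finitely many cubes of $\D_m$ and the complement $U$ of their union. The entropy in the display is at most
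\[
H(\zeta(X_1),\dots,\zeta(X_r)\mid\omega)+r\big[H_m-H(\zeta(X_1)\mid\D_m(X_0),\omega)\big].
\]
The bracket tends to $0$ as $\zeta\nearrow\D_m$, which proves the first claim. If $\xi$ is finite and coarser than $\D_m$, conditioning on $\zeta(X_0)$ gives
\[
H(\xi(X_0),\dots,\xi(X_{r-1})\mid\omega)\leq H(\zeta(X_0))+r\mu(U)\log\#\xi+rH_m .
\]
So $\xi$ has entropy rate at most $H_m$. The second claim follows by taking a generating sequence of finite partitions made of dyadic cubes and one remaining set.
\end{proof}

\subsection{Lyapunov Exponents and the Centre-Stable Space}\label{sec:met}

We recall the multiplicative ergodic theorem \cite{Ruelle79,Kifer,Arnold}. The cocycle $A_n$ has exponents $\lambda_1\geq\dots\geq\lambda_d\geq-\infty$, which are $F$-invariant and depend only on $x$. Let $k=k(x)$ be the number of positive ones, and put $\Sigma=\sum_i\lambda_i^+$. The \emph{centre-stable space}
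\[
V(\omega,x)=\{v:\ \limsup_n n^{-1}\log|A_nv|\leq0\}
\]
has dimension $d-k$. Let $\theta_x$ be its law under $\nu^\N$. Put $V_j=V\circ F^j$ and let $\pi_j$ be the orthogonal projection onto $V_j^\perp$. Since $A_{i,j}V_i\subset V_j$, there is a quotient cocycle $B_{i,j}:V_i^\perp\to V_j^\perp$ with $\pi_jA_{i,j}=B_{i,j}\pi_i$. The spectrum of a block triangular cocycle is the union of the spectra of its diagonal blocks, so $B_n=B_{0,n}$ has the exponents $\lambda_1,\dots,\lambda_k$. Thus, almost surely on $\{k\geq1\}$,
\[
n^{-1}\log|\det B_n|\to\Sigma,\qquad n^{-1}\log|B_n^{-1}|\to-\lambda_k .
\]
If $|A^\wedge|$ denotes the product of those singular values of $A$ that exceed $1$, then $n^{-1}\E\log|A_n^\wedge|\to\int\Sigma\dx\mu$.

\begin{lemma}\label{lem:temper}
Suppose that $k\geq1$ is constant and $\lambda_k>\chi>0$, and let $\eps>0$. There is a tight sequence of random variables $R_j\geq L(f_j,X_j)$ with $|\log R_{j+1}-\log R_j|\leq\eps$ and
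\[
\big|A_{j,i}|_{V_j}\big|\leq R_je^{\eps(i-j)}\quad(i\geq j),\qquad
|B_{i,j}^{-1}|\leq R_je^{-(\chi-\eps)(j-i)}\quad(i\leq j).
\]
\end{lemma}

\begin{proof}
The function $\log|\det B_1|$ has integrable positive part and its ergodic averages have a positive limit, so it is integrable. As $|B_1^{-1}|\leq L^{k-1}/|\det B_1|$, also $\log^+|B_1^{-1}|$ is integrable. Define the finite function
\[
u=\log L+\sup_{n\geq0}\big(\log^+\big|A_n|_{V_0}\big|-\eps n\big)+\sup_{n\geq0}\big(\log|B_n^{-1}|+\chi n\big).
\]
Then $u-u\circ F\leq2\log L+\chi+\log^+|B_1^{-1}|$. In the natural extension of $F$, Birkhoff's theorem shows that $u\circ F^i/|i|$ converges almost surely as $i\to\pm\infty$. The limit is $0$, since this is the limit in probability. Put $\log R_j=\sup_{i\geq0}(u\circ F^i-\eps|i-j|)$. This is at most the same supremum over $i\in\Z$, which is finite and whose law does not depend on $j$.
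\end{proof}

We can now state the randomness condition.

\begin{ass}\label{a4}
For $\mu$-almost every $x$ there is no subspace $W$ of dimension $k(x)$ such that $W\cap V(\omega,x)\neq\{0\}$ for $\nu^\N$-almost every $\omega$.
\end{ass}

\begin{lemma}\label{lem:01}
Under Assumptions \ref{a3} and \ref{a4}, for almost every $x$ and every subspace $W$ with $\dim W\leq k(x)$ we have $\theta_x\{V:V\cap W\neq\{0\}\}=0$.
\end{lemma}

\begin{proof}
We may take $\dim W=k(x)$. The probability is upper semicontinuous in $W$, so it has a maximum $p(x)$, and $p(x)<1$. By recurrence, $\liminf_n p(X_n)<1$ almost surely. Fix a typical $x$ and any $W$. Given $f_0,\dots,f_{n-1}$, the event $V_0\cap W\neq\{0\}$ is the event $V_n\cap A_nW\neq\{0\}$, and has conditional probability at most $p(X_n)$. By L\'evy's zero-one law it is a null event.
\end{proof}

\subsection{Pesin's Formula}

\begin{theorem}\label{thm:main}
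Let $\mu$ be an absolutely continuous invariant probability measure, and let Assumption \ref{a1} hold with a function $L$ satisfying \eqref{eq:moment}. Suppose in addition that
\begin{enumerate}
\item[(i)] Assumption \ref{a2} holds, or
\item[(ii)] Assumptions \ref{a3} and \ref{a4} hold.
\end{enumerate}
Then
\[
h_\mu=\int\sum_{i=1}^d\lambda_i(x)^+\dx\mu(x).
\]
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\begin{remark}
The theorem of \cite{Biskamp} is contained in (i): take $\vartheta=1$ and $L=1+|D_xf|+\sup_{B(x,1)}|D^2f|$. Maps of the torus with a bounded invariant density can be viewed on $[0,1)^d$, with $L=\infty$ outside. Two-point estimates with constants $e^{g(x)+g(y)}$, $g\geq0$, then give ours with $L=4e^{4g(x)}\dist(fx,\partial[0,1]^d)^{-2}$. So (i) also contains \cite[Theorem 1.4]{BCJ2}, with $g\in\mathcal L^1$ instead of $g\in\mathcal L^p$, $p>1$.
\end{remark}

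\begin{remark}
Assumption \ref{a4} is void where $k\in\{0,d\}$. For $d=2$ and $k=1$ it says that $\theta_x$ is not a point mass. If $W$ violates it at $x$, then $D_xf\,W$ violates it at $fx$ for almost every $f$. The $k$-vectors of such planes are almost surely annihilated by $\bigwedge^k\pi_0$, so they span a proper invariant subbundle of $\bigwedge^k\R^d$ that does not depend on $\omega$. The assumption therefore holds if no such subbundle exists over a set of positive measure. For $d=2$ it also holds if the system is expanding on average, that is, if for some $n$ we have $\int\log|A_nv|\dx\nu^\N>0$ for all $x$ and all unit vectors $v$. Indeed, along a non-random stable line field this integral would have non-positive mean.
\end{remark}

\section{An Estimate for the Linear Cocycle}\label{sec:linear}

In this section and the next, Assumptions \ref{a1}, \ref{a3} and \ref{a4} hold. We also suppose that $k\geq1$ is constant and that almost everywhere
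\begin{equation}\label{eq:standing}
\lambda_k>4\kappa,\qquad \Sigma>\sigma,\qquad \max_i|\lambda_i|<c\log2,
\end{equation}
with constants $\kappa,\sigma>0$ and an integer $c$. We write $n=cN$. With probability tending to one as $N\to\infty$,
\begin{equation}\label{eq:norms}
|A_j^{\pm1}|\leq2^n\quad\text{for all }j\leq N.
\end{equation}

Let $\mathcal M_N$ be the set of non-zero absolutely continuous measures $\eta$ whose mass and density are at most $2^{nd}$, and which satisfy $\eta(Q)\leq2^{-ik}$ for all $i\in\Z$ and $Q\in\D_i$. Let $Z$ have law $\eta/\eta(\R^d)$ and be independent of $\omega$. Define
\[
\delta_N(x)=\sup_{\eta\in\mathcal M_N}\operatorname{Prob}\Big(\eta\{z:|A_N(\omega,x)(z-Z)|<2d\}>e^{-N\sigma}\Big).
\]

\begin{proposition}\label{prop:linear}
$\int\delta_N\dx\mu\to0$ as $N\to\infty$.
\end{proposition}

If $k=d$, then $\eta$ has density at most $1$, so the set in question has measure at most $C|\det A_N|^{-1}$ and the claim follows. Let $k<d$ from now on. The probability above is lower semicontinuous in $\eta$ for the total variation norm, so the supremum may be taken over a countable set. It therefore suffices to bound the probability when $\eta=\eta_{N,x}$ is chosen measurably and $x$ has law $\mu$.

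We add $Z$ and the normal vectors used below to the probability space, and apply Section \ref{sec:gauss} conditionally on $(\omega,x)$. In this section constants may depend on the system. All bounds and tightness statements are uniform in $N$ and in the indices $j,t$.

\subsection{A Grid of Observations}

Put $\tilde A_{i,j}=e^{-2\kappa(j-i)}A_{i,j}$ and $\tilde B_{i,j}=e^{-2\kappa(j-i)}B_{i,j}$. By Lemma \ref{lem:temper}, with $\chi=4\kappa$ and $\eps=\kappa$, the maps $\tilde A_{j,i}|_{V_j}$ for $i\geq j$ and $\tilde B_{i,j}^{-1}$ for $i\leq j$ have norm at most $R_je^{-\kappa|i-j|}$.

Fix a $k$-dimensional subspace $P_0$ and put $P_j=A_jP_0$. By Lemma \ref{lem:01}, $\R^d=P_j\oplus V_j$ almost surely. Let $\Pi_j$ be the projection onto $V_j$ along $P_j$. Since the maps are independent,
\begin{equation}\label{eq:indep}
\text{given $x,Z,f_0,\dots,f_{j-1}$, the space $V_j$ has law $\theta_{X_j}$.}
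\end{equation}
By Lemma \ref{lem:01} and compactness of the Grassmannian, $\sup_{\dim W=k}\theta_x\{\angle(V,W)\leq\delta\}\to0$ as $\delta\to0$, for almost every $x$. So the norms $|\Pi_j|$ are tight.

Let $T=5nd$. For integers $0\leq i\leq N$ and $|r|\leq T$ take two observations, with matrices $e^r\pi_i\tilde A_i$ and $e^r\tilde A_i\Pi_0$, all of them independent. Let $a_{j,t}$ be the sum of those of the first kind over $i\leq j$, $r\leq t$. Let $b_{j,t}$ be the sum of those of the second kind over $i\geq j$, $r\leq t$. The forms of these sums have kernels $V_0$ and $P_0$ respectively. In the variable $v=e^t\tilde A_jz$ they satisfy
\begin{equation}\label{eq:forms}
|\pi_jv|^2\leq q_{a_{j,t}}\leq CR_j^2|\pi_jv|^2,\qquad |\Pi_jv|^2\leq q_{b_{j,t}}\leq CR_j^2|\Pi_jv|^2 .
\end{equation}
A \emph{vertex} is a pair $(a,b)=(a_{j,t},b_{j',t'})$. We put
\[
w(a,b)=I(a+b)+\log\int_{V_0^\perp}e^{-a(z)}\dx z .
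\]
The second term equals $\frac k2\log2\pi-\frac12\log\det(q_a|_{V_0^\perp})-\min a$. The form $|\pi_jv|^2+|\Pi_jv|^2$ is comparable to $|v|^2$ with tight constants. Hence Lemma \ref{lem:gauss} and \eqref{eq:forms} give
\begin{equation}\label{eq:w}
w(a_{j,t},b_{j,t})=-\log\eta\{z:|e^t\tilde A_j(z-Z)|<2d\}-kt-\log|\det\tilde B_j|+\text{a tight error}.
\end{equation}

An \emph{edge} joins two vertices that differ by one in exactly one of the four indices. It is a \emph{scale edge} if that index is $t$ or $t'$, and a \emph{time edge} otherwise. Along a scale edge the forms change by a bounded factor. Along a time edge between $j$ and $j+1$ they change by a factor at most $CL(f_j,X_j)^2$. By Lemma \ref{lem:gauss}(iii), the increment of $w$ has $L^4$ norm, conditionally on $(\omega,x)$, at most
\begin{equation}\label{eq:edges}
C\ \text{ on a scale edge},\qquad C(1+\log L(f_j,X_j))\ \text{ on a time edge}.
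\end{equation}
In particular the increments are uniformly integrable.

Suppose that edges lead from $(a,b)$ to $(a+a',b)$ and to $(a,b+b')$, where $a'$ and $b'$ are the additional observations. Denote the increments of $w$ along them by $\Delta'$ and $\Delta''$. The two edges span a \emph{square}. For a function $\Phi$ on vertices put
\[
\Box\Phi=\Phi(a+a',b+b')-\Phi(a+a',b)-\Phi(a,b+b')+\Phi(a,b),\qquad \iota=-\Box w .
\]

\begin{lemma}\label{lem:signs}
Let $\mathcal Y$ be generated by $(\omega,x)$ and the data of $a$ and $b$. Then $w(a,b)-\min b$ is $\mathcal Y$-measurable, and
\[
\E[\Delta'\mid\mathcal Y]\leq0,\qquad\E[\Delta''\mid\mathcal Y]\geq0,\qquad\E[e^{-\iota}\mid\mathcal Y]=1,\qquad\E[\iota\mid\mathcal Y]\geq0 .
\]
\end{lemma}

\begin{proof}
Replacing $a$ by $a-\min a$ does not change $w$, and replacing $b$ by $b-\min b$ subtracts $\min b$. This gives the first claim. Let $Y',Y''$ be the data of $a',b'$, and let $p$ denote conditional densities. By \eqref{eq:bayes},
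\[
\Delta'=\log\frac{p^*(Y')}{p(Y'\mid\mathcal Y)},\qquad
\Delta''=\log\frac{p(Y''\mid Z)}{p(Y''\mid\mathcal Y)},\qquad
\iota=\log\frac{p(Y',Y''\mid\mathcal Y)}{p(Y'\mid\mathcal Y)\,p(Y''\mid\mathcal Y)} .
\]
Here $p^*(y)$ is the average of $p(y\mid z)$ over $z\in V_0^\perp$ with weight proportional to $e^{-a(z-Z)}$; we use that $a$ and $a'$ factor through $\pi_0$. The function $p^*$ is a $\mathcal Y$-measurable probability density. So $e^{\Delta'}$, $e^{-\Delta''}$ and $e^{-\iota}$ have conditional mean $1$, and Jensen's inequality gives the rest.
\end{proof}

For $0\leq j<N$ and $-T\leq t<T$ we use the two squares whose corners $(a,b)$ and $(a+a',b+b')$ are
\[
(a_{j,t},b_{j,t}),\ (a_{j+1,t},b_{j,t+1})\qquad\text{and}\qquad
(a_{j+1,t},b_{j+1,t+1}),\ (a_{j+1,t+1},b_{j,t+1}).
\]
Put $s_{j,t}=\Phi(a_{j,t},b_{j,t+1})-\Phi(a_{j,t},b_{j,t})$ and $d_{j,t}=\Phi(a_{j+1,t},b_{j,t})-\Phi(a_{j+1,t},b_{j+1,t})$. The two values of $\Box\Phi$ add up to $s_{j+1,t}-s_{j,t}+d_{j,t+1}-d_{j,t}$. Summing over all $4NT$ squares gives
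\begin{equation}\label{eq:stokes}
\sum\Box\Phi=\sum_{t=-T}^{T-1}(s_{N,t}-s_{0,t})+\sum_{j=0}^{N-1}(d_{j,T}-d_{j,-T}).
\end{equation}

\subsection{Local Product Structure}

For a square put $\Xi=|\Delta'\Delta''|+|\iota|\,(|\Delta'|+|\Delta''|+|\iota|+|\min b|)$.

\begin{lemma}\label{lem:product}
The sum of $\E\,\Xi$ over the $4NT$ squares is $o(N^2)$.
\end{lemma}

\begin{proof}
Choose one of the squares uniformly and independently of everything else. Two opposite sides of it are scale edges, and $\iota$ is the difference of the increments along them. By \eqref{eq:edges}, the conditional $L^2$ norm of $\Xi$ is at most $C(1+\log L(f_j,X_j))$. So $\Xi$ is uniformly integrable, and it suffices to show that $\iota\to0$ and $\Delta'\Delta''\to0$ in probability.

\emph{Step 1.} Apply \eqref{eq:stokes} to $w$. The right side consists of $O(N)$ increments, so $\E\iota=O(1/N)$ for the random square. By Lemma \ref{lem:signs}, $\E(e^{-\iota}-1+\iota)=\E\iota$. Hence $\iota\to0$ in probability.

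\emph{Step 2.} Let $(a,b)$ be the first corner of the random square, and let now $j,t$ be the indices of $a$. Regard $a,a',b,b'$ as polynomials in the variable $e^t\tilde A_jz$. Let $\zeta$ be the image of $\eta$ under $z\mapsto e^t\tilde A_j(z-Z)$, normalised so that $(1+|v|)^{-d-1}\zeta(\mathrm dv)$ is a probability measure. We topologise such measures $\zeta$ by weak convergence of these probability measures. For the closed balls $B(r)$ around $0$, Lemma \ref{lem:gauss}(i) gives
\begin{equation}\label{eq:zeta}
\E\,\zeta(B(r))\leq Cr^d\quad(r\geq1),\qquad \E\,[\zeta(B(r))^{-1}]\leq Cr^{-d}\quad(r\leq1).
\end{equation}
As in \eqref{eq:forms}, the forms of $a,a'$ are comparable to $|\pi_jv|^2$ and those of $b,b'$ to $|\Pi_jv|^2$, with tight constants in both directions. So the tuple $(\zeta,P_j,X_j,V_j,a,a',b,b')$ is tight. Let $(\zeta,P,X,V,a,a',b,b')$ be a limit in law along a subsequence. It has the following properties.
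\begin{enumerate}
\item[(1)] Almost surely $0\in\supp\zeta$ and $\R^d=P\oplus V$. The forms of $a,a'$ have kernel $V$, and those of $b,b'$ have kernel $P$.
\item[(2)] Given $\zeta,P,X,V$ and the four forms, the four linear parts are independent centred Gaussian functionals whose variances are these forms.
\item[(3)] Given $(\zeta,P,X)$, the space $V$ has law $\theta_X$.
\item[(4)] The law of $(\zeta,P)$ is unchanged if $\zeta$ is dilated by the factor $e$ and normalised again.
\end{enumerate}
Property (1) follows from \eqref{eq:zeta} and the tight comparisons. Property (2) holds for every $N$ and passes to the limit. Property (3) holds for every $N$ by \eqref{eq:indep}. It passes to the limit because $X_j$ always has law $\mu$, and for continuous $g$ the function $x\mapsto\int g\dx\theta_x$ can be approximated in $\mathcal L^1(\mu)$ by bounded continuous functions. Property (4) holds because the dilation is continuous and amounts to replacing $t$ by $t+1$.

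Let $\langle\cdot\rangle$ denote the average with respect to $e^{-a-b}\zeta$. Then
\[
\Delta'=\log\frac{\int_Pe^{-a-a'}}{\langle e^{-a'}\rangle\int_Pe^{-a}},\qquad
\Delta''=-\log\langle e^{-b'}\rangle,\qquad
\iota=\log\frac{\langle e^{-a'-b'}\rangle}{\langle e^{-a'}\rangle\langle e^{-b'}\rangle}.
\]
These are continuous functions on the tuples with kernels as in (1). Thus $\iota=0$ almost surely in the limit. It remains to show that $\Delta'\Delta''=0$ there.

\emph{Step 3.} By (2) and continuity, almost surely $\iota=0$ for \emph{every} linear part of $a'$ that vanishes on $V$ and \emph{every} linear part of $b'$ that vanishes on $P$. So the Laplace transform of $e^{-a-b-q_{a'}/2-q_{b'}/2}\zeta$ factorises, and $\zeta$ is a product measure on $P\oplus V$. By (3), for almost every $(\zeta,P,X)$ this holds for all $V$ in a set $\mathcal V$ of full $\theta_X$-measure. Fix $V^*\in\mathcal V$ and write $\zeta=\zeta_1\otimes\zeta_2$ on $P\oplus V^*$.

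The number $\inf\{\dist(v,P):v\in\supp\zeta\setminus P\}$ is multiplied by $e$ under the dilation. By (4) it is almost surely $0$ or $\infty$. If it is $\infty$, then $\zeta$ is carried by $P$, and $\Delta''=0$.

If it is $0$, there are $y_i\in\supp\zeta_2\setminus\{0\}$ with $y_i\to0$ and $y_i/|y_i|\to y^*$. Let $\Gamma\subset P$ be the closed group of translations that multiply $\zeta_1$ by a constant, and let $W$ be the largest subspace contained in $\Gamma$. Each $V\in\mathcal V$ is the graph of a linear map $M_V:V^*\to P$. Since $\zeta$ is also a product on $P\oplus V$, the translate of $\zeta_1$ by $-M_Vy$ is proportional to one fixed measure for $\zeta_2$-almost every $y$. By continuity this holds for every $y\in\supp\zeta_2$, including $y=0$. Hence $M_Vy_i\in\Gamma$. Taking limits of integer multiples gives $\R M_Vy^*\subset\Gamma$. Therefore every $V\in\mathcal V$ meets $W+\R y^*$, namely in the non-zero vector $M_Vy^*+y^*$. By Lemma \ref{lem:01}, $\dim(W+\R y^*)>k$, and so $W=P$.

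Thus translation by $h\in P$ multiplies $\zeta$ by $e^{\ell(h)}$, for a linear functional $\ell$ on $P$. This property is invariant under the dilation, which divides $|\ell|$ by $e$. By (4), $\ell=0$ almost surely. So $\zeta$ is invariant under translations by $P$, and $\Delta'=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}

Fix $\eps>0$; constants may now depend on it. Let $\psi$ be smooth and non-decreasing, equal to $-1$ on $(-\infty,-2\eps]$ and to $0$ on $[-\eps,\infty)$. Put $\phi(u)=N\psi(u/N)$, so that $0\leq\phi'\leq C$ and $|\phi''|\leq C/N$. We apply \eqref{eq:stokes} to $\Phi=\E\,\phi(w)$. By Taylor's formula,
\[
\Box\phi(w)\leq-\phi'\big(w(a,b)-\min b\big)\,\iota+C\,\Xi/N .
\]
The first term has non-positive mean by Lemma \ref{lem:signs}. So Lemma \ref{lem:product} gives $\sum\Box\Phi\leq o(N)$.

Next consider the main term on the right of \eqref{eq:w}. On the event \eqref{eq:norms} we have $|\tilde A_j^{\pm1}|\leq2^{2n}$. The three conditions that define $\mathcal M_N$ show that the main term is at least
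\[
-C\ \text{ if }j=0,\qquad kT-3nd\ \text{ if }t=-T,\qquad (d-k)T-5nd-C\ \text{ if }t=T .
\]
So $\Pb(w<-\eps N/2)\to0$ uniformly over these vertices. By \eqref{eq:edges}, $\Pb(w<-\eps N)\to0$ uniformly over their neighbours. Since $\phi$ vanishes on $[-\eps N,\infty)$ and the increments of $w$ are uniformly integrable, $s_{0,t}$ and $d_{j,\pm T}$ tend to $0$ uniformly. Also $\Phi(a_{N,T},b_{N,T})=o(N)$. Now \eqref{eq:stokes} gives $\sum_ts_{N,t}\leq o(N)$.

By Taylor's formula, \eqref{eq:edges} and the signs of $\Delta''$ and $\Delta'$ in Lemma \ref{lem:signs},
\[
s_{N,t}\geq-C/N,\qquad \Phi(a_{N,t+1},b_{N,t+1})-\Phi(a_{N,t},b_{N,t+1})\leq C/N .
\]
Let $t_0=\lfloor2\kappa N\rfloor$. Following these edges from $t_0$ to $T$, we obtain
\[
\Phi(a_{N,T},b_{N,T})-\Phi(a_{N,t_0},b_{N,t_0})\leq\sum_{t=-T}^{T-1}s_{N,t}+C\leq o(N).
\]
Hence $\Pb(w(a_{N,t_0},b_{N,t_0})\leq-2\eps N)\to0$. We have $e^{t_0}\tilde A_N=\rho A_N$ with $e^{-1}<\rho\leq1$. So by \eqref{eq:w}, with probability tending to one,
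\[
\eta\{z:|A_N(z-Z)|<2d\}\leq e^{3\eps N}|\det B_N|^{-1}.
\]
It follows that $\limsup_N\int\delta_N\dx\mu\leq\mu(\Sigma\leq\sigma+3\eps)$. Let $\eps\to0$. \qed

\section{Estimates on the Energy}\label{sec:energy}

\begin{lemma}\label{lem:good}
For $\eps>0$ there are $s\in(0,k)$, $K\geq1/\eps$ and $\delta>0$ such that the following holds for all large $N$, with $\beta=K/N$. If $\delta_N(x)\leq\delta$, then for every finite measure $\eta$,
\[
\int_{\{|A_N^{\pm1}|\leq2^n\}}\En\big(A_N(\omega,x)\eta\big)\dx\nu^\N(\omega)\leq e^{-\beta N(\sigma-\eps)}\En(\eta).
\]
\end{lemma}

\begin{proof}
Write $A=A_N(\omega,x)$, and let $\E'$ denote the integral over $\{|A^{\pm1}|\leq2^n\}$. Given $K\geq1$, put $\delta=e^{-K\sigma}2^{-cdK}$.

First let $\eta$ be a probability measure on a cube $Q^*\in\D_{-n}$. Let $\bar\eta$ be obtained by spreading the mass of each cube of $\D_n$ uniformly over that cube. This moves $Az$ by at most $\sqrt d$. So Lemma \ref{lem:cover}, applied to a coupling of $\eta$ and $\bar\eta$, gives $e_0(A\eta)\leq C^\beta e_0(A\bar\eta)$. The function
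\[
M(z)=\max_{|i|\leq n}2^{ik}\eta(\D_i(z))
\]
is constant on the cubes of $\D_n$ and lies between $2^{-nk}$ and $2^{nk}$ on $Q^*$. For $|l|\leq nk$ let $\eta_l$ be the restriction of $\bar\eta$ to $\{2^{l-1}<M\leq2^l\}$. Then $\eta_l(Q)\leq2^{l-ik}$ for all $Q\in\D_i$. For $|i|\leq n$ this follows from the definition. For $i>n$ it holds because $\eta_l$ has density at most $2^{l+n(d-k)}$, and for $i<-n$ because $1\leq2^{l+nk}$. So $2^{-l}\eta_l$ is zero or belongs to $\mathcal M_N$. By the definition of $\delta_N$,
\[
\E'e_0(A\eta_l)\leq2^{l\beta}\eta_l(\R^d)\big(e^{-\beta N\sigma}+\delta2^{nd\beta}\big)=2e^{-K\sigma}2^{l\beta}\eta_l(\R^d).
\]
Sum over $l$ using \eqref{eq:add}. Since $(2nk+1)^\beta\to1$, we get $\E'e_0(A\eta)\leq Ce^{-K\sigma}\int M^\beta\dx\eta$ for large $N$.

Put $g_i(z)=(2^{is}\eta(\D_i(z)))^\beta$. Then $g_{i-r}\geq2^{-d}g_i$ for $0\leq r\leq1/\beta$, and $1/\beta\leq n$. Hence
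\[
M^\beta\leq2^{n(k-s)\beta}\max_{|i|\leq n}g_i\leq2^{cK(k-s)}\,2^d\beta\sum_{|i|\leq2n}g_i,
\]
and therefore
\[
\E'e_0(A\eta)\leq C\beta\,2^{cK(k-s)}e^{-K\sigma}\sum_{|i|\leq2n}e_i(\eta).
\]
By homogeneity this holds for all finite measures on $Q^*$. By \eqref{eq:add} it extends to all finite measures, since $A^{-1}Q$ meets at most $C$ cubes of $\D_{-n}$ for $Q\in\D_0$. By scaling it holds with $e_m$ and $e_{m+i}$ in place of $e_0$ and $e_i$. Summing over $m$ and using $(4n+1)\beta\leq5cK$, we find
\[
\E'\En(A\eta)\leq CcK\,2^{cK(k-s)}e^{-K\sigma}\En(\eta).
\]
Choose $s$ with $c(k-s)\leq\eps/2$, and $K\geq\max(1,1/\eps)$ with $CcK\leq e^{K\eps/2}$.
\end{proof}

Where the linear approximation is not available we use a crude bound.

\begin{lemma}\label{lem:crude}
For all $s,\beta$ and every finite measure $\eta$ on a cube of $\D_0$,
\[
\int\sum_{l\geq0}e^{-\beta l}\,\En\big(f^N_\omega(\eta|_{\{l_N(\omega,\cdot)=l\}})\big)\dx\nu^\N(\omega)\leq\En(\eta).
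\]
\end{lemma}

\begin{proof}
Fix $\omega$ and $l$, and put $\Lambda=e^{(l-C_0)/2d}$. Cut the unit cube into at most $C\Lambda^d$ pieces of diameter at most $1/\Lambda$. Consider the points of one piece that have $l_N=l$ and are mapped into a given $Q\in\D_m$. By Assumption \ref{a3} they form a set of diameter at most $\Lambda\sqrt d\,2^{-m}$, which meets at most $C\Lambda^d$ cubes of $\D_m$. So Lemma \ref{lem:cover} applies with $g=f^N_\omega$, $g'$ the identity and $J=e^l$. Sum over $m$ and $l$ using \eqref{eq:add}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For the lower bound, split $\{k\geq1\}$ into countably many invariant sets on each of which $k$ is constant, $\lambda_k$ is bounded away from $0$, and $\Sigma$ has arbitrarily small oscillation. In case (ii) we also make all exponents bounded on each set. The normalised restrictions of $\mu$ satisfy the same assumptions as $\mu$. So it suffices to prove $h_\mu\geq\sigma$ for one such restriction, whenever $\Sigma>\sigma>0$ almost everywhere.

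\subsection{Estimate of the Entropy from Below in Case (ii)}\label{sec:below}

We may assume \eqref{eq:standing}. Fix $\eps\in(0,\sigma)$ and take $s,K,\delta$ from Lemma \ref{lem:good}. By uniform integrability there is $\eps'>0$ such that $\E[1_U(l_N+N\sigma)]\leq\eps N$ for all $N$ and all events $U$ with $\Pb(U)\leq3\eps'$. Let $N$ be large and $\beta=K/N$. By Proposition \ref{prop:linear} and \eqref{eq:norms},
\[
\Pb\big(\delta_N(x)\leq\delta,\ |A_N^{\pm1}|\leq2^n\big)>1-\eps'.
\]

\emph{Step 1: one block.} Fix $\Lambda$ with $\Pb(L_N>\Lambda)<\eps'$. Let $m\geq0$ and choose a point $x_Q$ in each $Q\in\D_m$. For $x\in Q$ put $\hat A=A_N(\omega,x_Q)$. Call $(\omega,x)$ \emph{good} if $\delta_N(x_Q)\leq\delta$, $|\hat A^{\pm1}|\leq2^n$, $L_N(\omega,x)\leq\Lambda$, and
\[
|f^N_\omega y-f^N_\omega x|\geq\tfrac12|\hat A(y-x)|\quad\text{for all }y\in Q\text{ with }L_N(\omega,y)\leq\Lambda .
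\]
If each $x_Q$ is drawn from $\mu(\cdot\mid Q)$, then $(\omega,x_{\D_m(x)})$ has law $\Pb$. By Lusin's theorem, $\hat A-A_N\to0$ in probability as $m\to\infty$. In view of \eqref{eq:diff}, we can fix $m$ and the points $x_Q$ so that $(\omega,x)$ is good with probability at least $1-3\eps'$.

Define a label $\ell(\omega,x)$, equal to the symbol $*$ if $(\omega,x)$ is good and to $l_N$ otherwise. It depends only on $x$ and $f_0,\dots,f_{N-1}$. For a measure $\eta$ on $Q\in\D_m$, Lemma \ref{lem:cover} gives $\En(f^N_\omega(\eta|_{\{\ell=*\}}))\leq e^{\beta C}\En(\hat A\eta)$. With this $C$ put $g(*)=C-N(\sigma-\eps)$, and put $g(l)=l$ for integers $l$. Lemmas \ref{lem:good} and \ref{lem:crude} give
\begin{equation}\label{eq:block}
\int\sum_{l\in\{*,0,1,\dots\}}e^{-\beta g(l)}\En\big(f^N_\omega(\eta|_{\{\ell=l\}})\big)\dx\nu^\N(\omega)\leq2\En(\eta).
\end{equation}
Moreover $H(\ell)\leq\log2+H(l_N)=O(\log N)$. So for large $N$,
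\begin{equation}\label{eq:cost}
\E g(\ell)\leq-N(\sigma-3\eps),\qquad H(\ell)\leq\eps N,\qquad\beta^{-1}\log2\leq\eps N .
\end{equation}

\emph{Step 2: iteration.} Put $\ell_i=\ell\circ F^{iN}$ and $Q_i=\D_m(X_{iN})$. Let $\mathcal G_0$ be generated by $Q_0$ and the integer part of the density of $\mu$ at $X_0$. Let $\mathcal G_{i+1}$ be generated by $\mathcal G_i$, the maps $f_{iN},\dots,f_{(i+1)N-1}$ and the pair $(\ell_i,Q_{i+1})$. Let $\eta_i$ be the law of $X_{iN}$ given $\mathcal G_i$. It is carried by $Q_i$, so $\En(\eta_i)\geq1$. The measure $\eta_0$ has a bounded density, so $\En(\eta_0)<\infty$.

Let $p_i$ be the conditional probability, given $\mathcal G_i$ and $\omega$, of the value taken by $(\ell_i,Q_{i+1})$. The maps $f_{iN},f_{iN+1},\dots$ are independent of $(\mathcal G_i,X_{iN})$. Hence $p_i\eta_{i+1}$ is obtained by restricting $\eta_i$ to the points with label $\ell_i$, applying the next $N$ maps, and restricting to $Q_{i+1}$. Since $\En$ is homogeneous of degree $1+\beta$, \eqref{eq:add} and \eqref{eq:block} give
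\[
\E\big[p_i^\beta e^{-\beta g(\ell_i)}\En(\eta_{i+1})\mid\mathcal G_i\big]\leq2\En(\eta_i).
\]
Thus
\[
\frac{\En(\eta_r)}{\En(\eta_0)}\prod_{i<r}\tfrac12\,p_i^\beta e^{-\beta g(\ell_i)}
\]
is a non-negative supermartingale, and so it is almost surely bounded. As $\En(\eta_r)\geq1$,
\[
\liminf_{r\to\infty}\frac1r\sum_{i<r}\big(-\log p_i+g(\ell_i)+\beta^{-1}\log2\big)\geq0\quad\text{almost surely}.
\]
The summands are bounded below. Fatou's lemma and \eqref{eq:cost} give $\liminf_r\frac1r\sum_{i<r}\E(-\log p_i)\geq N(\sigma-4\eps)$. On the other hand,
\[
\sum_{i<r}\E(-\log p_i)=H\big((\ell_i,Q_{i+1})_{i<r}\mid\mathcal G_0,\omega\big)\leq rH(\ell)+H(Q_1,\dots,Q_r\mid Q_0,\omega).
\]
Lemma \ref{lem:entropy} for the $N$-step system yields $h_\mu\geq\sigma-5\eps$. Let $\eps\to0$.

\subsection{Estimate of the Entropy from Below in Case (i)}

We show that $h_\mu\geq\sigma-4$ if $\lambda_k>6$ and $\Sigma>\sigma$. Applied to the $N$-step system with $N\to\infty$, this gives the required bound.

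Take $R_j$ from Lemma \ref{lem:temper} with $\chi=6$ and $\eps=1$. Rounding $\log R_j$ up to an integer preserves its properties. Put $m_j=M(1+\log R_j)$, where the integer $M=M(d,\vartheta)$ is so large that the cubes of $\D_{m_j}$ have diameter at most $(6R_j^4)^{-1/\vartheta}$. Let $\xi_j=(m_j,\D_{m_j}(X_j))$. If $\xi_j(\omega,x)=\xi_j(\omega,y)$, then $f^j_\omega x$ and $f^j_\omega y$ are $R_j$-close for $f_j$. By Assumption \ref{a2}, the differences $v_j=f^j_\omega y-f^j_\omega x$ then satisfy
\begin{equation}\label{eq:pert}
|v_{j+1}-A_{j,j+1}v_j|\leq|v_j|/(6R_j^3),
\end{equation}
where the cocycle is taken along the orbit of $x$.

\emph{Step 1: cones.} Define
\[
\|v\|_j'=\max_{i\leq j}e^{5(j-i)}|B_{i,j}^{-1}\pi_jv|,\qquad\|v\|_j''=\sup_{i\geq j}e^{j-i}|A_{j,i}(v-\pi_jv)| .
\]
These lie between $1$ and $R_j$ times $|\pi_jv|$ and $|v-\pi_jv|$ respectively. Let $\mathcal C_j=\{\|v\|_j''\leq R_j^2\|v\|_j'\}$. This cone contains every $v$ with $|v-\pi_jv|\leq|\pi_jv|$, and on it $|v|\leq2R_j^2\|v\|_j'\leq2R_j^3|\pi_jv|$. If $v_j\in\mathcal C_j$ and \eqref{eq:pert} holds, both seminorms of the error at time $j+1$ are at most $\|v_j\|_j'$. Hence
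\[
\|v_{j+1}\|_{j+1}'\geq(e^5-1)\|v_j\|_j',\qquad
\|v_{j+1}\|_{j+1}''\leq e\|v_j\|_j''+(eR_j^2+1)\|v_j\|_j'\leq7e^2R_{j+1}^2\|v_j\|_j' .
\]
So $v_j\in\mathcal C_j\setminus\{0\}$ implies $v_{j+1}\in\mathcal C_{j+1}\setminus\{0\}$.

\emph{Step 2: volume.} Let $U_r$ be the event that $R_0,R_r\leq R$, that $|\det B_r|\geq e^{r\sigma}$, that the density of $\mu$ at $x$ is at most $R$, and that $\mu\{y:\xi_0(\omega,y)=\xi_0(\omega,x)\}\geq1/R$. Given $\eps>0$, fix $R$ such that $\Pb(U_r)\geq1-\eps$ for large $r$. Below, $C_R$ depends only on $R$ and $d$.

Fix $\omega$ and values of $\xi_0,\dots,\xi_r$. Let $S$ be the set of $x$ with these values and with $(\omega,x)\in U_r$. Split $S$ into at most $C_R$ parts $S'$, on each of which $|\pi_0-\pi|\leq1/4$ and $|\pi_r-\pi'|\leq1/(4R^3)$ for fixed orthogonal projections $\pi,\pi'$ of rank $k$. At every point of $S'$, the range $W$ of $\pi$ lies in $\mathcal C_0$, and $|\pi'v|\geq|v|/(4R^3)$ on $\mathcal C_r$. By Step 1, the Lipschitz map $\pi'\circ f^r_\omega$ is injective on each slice $S'\cap(x+W)$. Also $A_rW\subset\mathcal C_r$, so its Jacobian is
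\[
|\det(\pi'A_r|_W)|\geq(4R^3)^{-k}|\det(\pi_rA_r|_W)|\geq e^{r\sigma}/C_R .
\]
Both $S$ and $f^r_\omega S$ have diameter at most $1$. The area formula \cite{EG} and Fubini's theorem give $\mu(S)\leq C_Re^{-r\sigma}$. Adding the indicator of $U_r$ to the variables costs at most $\log2$, so
\[
H(\xi_1,\dots,\xi_r\mid\xi_0,\omega)\geq(1-\eps)r\sigma-C_R .
\]

\emph{Step 3: a fixed scale.} For every $m\geq0$ the left side is at most
\[
md+H\big(\D_m(X_1),\dots,\D_m(X_r)\mid\D_m(X_0),\omega\big)+\sum_{j<r}H\big(\xi_{j+1}\mid\xi_j,\D_m(X_{j+1}),\omega\big).
\]
Given $\xi_j$, the number $m_{j+1}$ has at most three values. Put $l=1_{\{m_{j+1}>m\}}(l_1\circ F^j+Md)$. Given the conditioning in the $j$-th term, together with $m_{j+1}$ and $l$, the variable $\xi_{j+1}$ has at most $e^l$ values by Lemma \ref{lem:count}. By tightness we can choose $m$ so that $\E l\leq1$ for all $j$. By \eqref{eq:count}, each term of the sum is then at most $\log3+2+\log2<4$. Lemma \ref{lem:entropy} gives $h_\mu\geq(1-\eps)\sigma-4$. Let $\eps\to0$.

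\subsection{Estimate of the Entropy from Above}\label{sec:above}

Only Assumption \ref{a1} is needed here. Fix $N$. Let $U$ be the event that $L_N(\omega,x)\leq\Lambda$ and that
\[
|f^N_\omega y-f^N_\omega x-A_N(y-x)|\leq|y-x|\quad\text{for all }y\in\D_m(x)\text{ with }L_N(\omega,y)\leq\Lambda .
\]
By \eqref{eq:diff} we can fix $\Lambda$ so that $\E[1_{U^c}l_N]\leq1$ for all large $m$. If $(\omega,x)\in U$, the images of the points $y$ above lie within $\sqrt d\,2^{-m}$ of a translate of $A_N\D_m(x)$. So they meet at most $e^C|A_N^\wedge|$ cubes of $\D_m$.

Put $l=\lceil C+\log|A_N^\wedge|\rceil$ on $U$, and $l=l_N$ elsewhere. Given $\omega$, $\D_m(X_0)$, $1_U$ and $l$, the cube $\D_m(X_N)$ has at most $e^l$ values; outside $U$ this is Lemma \ref{lem:count}. By \eqref{eq:count} and Lemma \ref{lem:entropy} for the $N$-step system,
\[
Nh_\mu\leq\E\log|A_N^\wedge|+O(\log N).
\]
Dividing by $N$ gives $h_\mu\leq\int\Sigma\dx\mu$. This completes the proof of Theorem \ref{thm:main}. \qed

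\section{Sharpness of the Assumptions}\label{sec:example}

Let $\mu$ be Lebesgue measure on $[0,1)^2$. Write points in binary as $(0.z_1z_2\dots,\ 0.z_0z_{-1}\dots)$. The baker's map is $(Sz)_i=z_{i+1}$. For $n\geq1$ put $(J_nz)_i=z_{1-i}$ if $1-n\leq i\leq n$, and $(J_nz)_i=z_i$ otherwise. So $J_n$ translates each square of $\D_n$ onto its mirror image in the diagonal. Extend all maps by the identity outside the unit square. They preserve $\mu$.

Let $(p_n)_{n\geq1}$ be a probability vector. Let $\nu$ give mass $1/2$ to $S$ and mass $p_n/2$ to $J_n$. Since $DS=\operatorname{diag}(2,1/2)$ and $DJ_n$ is the identity, the exponents are $\pm\frac12\log2$. The stable line is always vertical, so Assumption \ref{a4} fails.

\begin{proposition}\label{prop:example}
This system satisfies Assumptions \ref{a1} and \ref{a3}. Its entropy is $\frac12\log2$ if $\sum np_n<\infty$, and $0$ if $\sum np_n=\infty$.
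\end{proposition}

\begin{proof}
Put $\rho_n(x)=2^n\dist(x,\partial\D_n(x))$. The law of $\log(1/\rho_n)$ does not depend on $n$ and has an exponential tail. Let $x,y$ lie in different squares of $\D_n$. Then $|x-y|$ and $|J_nx-J_ny|$ are both at least $2^{-n}\rho_n(x)$, and they differ by at most $3\cdot2^{-n}$. So Assumptions \ref{a1} and \ref{a3} hold with $L(J_n,\cdot)=4/\rho_n$, $L(S,\cdot)=4/\rho_1$, and $L=\infty$ outside the unit square.

If instead we take $L(J_n,\cdot)=2^{n+1}/\rho_n$, then close points lie in one affine piece, so the inequality of Assumption \ref{a2} holds as well. This $L$ satisfies \eqref{eq:moment} exactly when $\sum np_n<\infty$. In that case Theorem \ref{thm:main}(i) applies.

Now let $\sum np_n=\infty$. Put $q_a=\sum_{n\geq a}p_n$, so that $\sum_a q_a=\infty$. All the maps permute digits. Traced backwards in time, the position of a digit is an irreducible Markov chain on $\Z$. It moves from $i$ to $i+1$ with probability $1/2$, to $1-i$ with probability $q_{\max(i,1-i)}/2$, and otherwise stays. For $a\geq1$ define
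\[
u(1-a)=\sum_{j=1}^a\frac{q_j}{1+q_j},\qquad u(a)=u(1-a)+\frac1{1+q_a}.
\]
Then $u(a+1)-u(a)=q_a/(1+q_a)$, and $u$ is harmonic at every $i\neq0$. Since $u\geq0$ and $u(i)\to\infty$ as $|i|\to\infty$, the chain is recurrent.

The square $\D_m(X_r)$ is given by the digits in positions $1-m,\dots,m$. Hence
\[
H\big(\D_m(X_r)\mid\D_m(X_0),\dots,\D_m(X_{r-1}),\omega\big)\leq\log2\sum_{i=1-m}^m\operatorname{Prob}_i(\text{no visit to $0$ at times }1,\dots,r).
\]
The right side tends to $0$ as $r\to\infty$. This holds for all $m$, so $h_\mu=0$.
\end{proof}

Thus Assumption \ref{a4} cannot be dropped from (ii). Since the law $(p_n)$ is arbitrary, the first moment of $\log L$ in (i) cannot be replaced by any weaker moment.

\section{Application to Stochastic Flows}\label{sec:flows}

Consider the It\^o equation
\[
\mathrm dX=u_0(X)\dx t+\sum_{i\geq1}u_i(X)\dx W^i,
\]
where the $W^i$ are independent Brownian motions and $u=(u_i)_{i\geq0}:\R^d\to\ell^2(\R^d)$ is globally Lipschitz. It generates a flow of homeomorphisms $\varphi_t$ with stationary independent increments. For every real $p$, It\^o's formula gives
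\begin{equation}\label{eq:two}
\E|\varphi_ty-\varphi_tx|^p\leq e^{C_pt}|y-x|^p;
\end{equation}
see \cite[Section 4.5]{Kunita}. Let $\nu$ be the law of $\varphi_1$. Constants may now depend on $u$.

\begin{theorem}\label{thm:flows}
Let $\mu$ be an absolutely continuous invariant probability measure of the flow. Then the Lyapunov exponents are defined and finite. Pesin's formula holds if
\begin{enumerate}
\item[(i)] $u$ has a uniformly H\"older continuous derivative, or
\item[(ii)] Assumption \ref{a4} holds.
\end{enumerate}
\end{theorem}

In \cite{Biskamp} the forward and backward flows need characteristics with two Lipschitz derivatives, and $\mu$ has to satisfy a moment condition.

\begin{proof}
By \eqref{eq:two} the difference quotients of $\varphi_1$ have bounded moments. So almost surely $\varphi_1\in W^{1,p}_{\rm loc}$ for some $p>d$, and $\varphi_1$ is differentiable almost everywhere \cite[Section 6.2]{EG}. By Fatou's lemma, $\E|D_x\varphi_1v|^p\leq e^{C_p}$ for almost every $x$, all unit vectors $v$ and all real $p$. Every matrix $A\neq0$ satisfies $|A^{-1}|\leq C|A|^{d-1}\int_{|v|=1}|Av|^{-d}\dx v$, as one sees by integrating over a cap around the most contracted direction; the integral diverges if $A$ is singular. Hence $\log^+|(D_xf)^{\pm1}|$ is integrable, and the exponents are finite.

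(i) In this case $\varphi_1$ is $C^1$. For some $\vartheta'>0$ and all $p\geq2$ we have $\E|D_x\varphi_1|^p\leq C_p$ and $\E|D_x\varphi_1-D_y\varphi_1|^p\leq C_p|x-y|^{p\vartheta'}$, uniformly in $x$ and $y$ \cite[Section 4.6]{Kunita}. Let $\vartheta<\vartheta'$. By Kolmogorov's criterion, the $\nu$-mean of $L(f,x)=1+\|Df\|_{C^\vartheta(B(x,1))}$ is bounded in $x$. So Theorem \ref{thm:main}(i) applies.

(ii) Put $L=\max|(D_xf)^{\pm1}|$. Section \ref{sec:met}, Section \ref{sec:linear} and Lemma \ref{lem:good} use $L$ only as a log-integrable bound for these two norms. Also \eqref{eq:diff} holds. Apart from this, Assumptions \ref{a1} and \ref{a3} enter Lemma \ref{lem:entropy} and Sections \ref{sec:below} and \ref{sec:above} only through Lemmas \ref{lem:count} and \ref{lem:crude}. We verify each of these with a new choice of $l_N$.

In Lemma \ref{lem:count} take
\[
l_N=\big\lceil d\log(3+2^{m+1}|f^N_\omega x-f^N_\omega x'|)\big\rceil,
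\]
where $x'$ is the centre of $\D_m(x)$. The conclusion of the lemma is then clear. This variable depends on $m$, but $\E e^{l_N/d}\leq e^{CN}$ by \eqref{eq:two}. So $l_N/N$ is uniformly integrable in $N$ and $m$, which is all that Lemma \ref{lem:entropy} and Section \ref{sec:above} require.

In Lemma \ref{lem:crude} a constant $l_N=\lceil CN\rceil$ suffices. Index the cubes of $\D_m$ by $i\in\Z^d$, let $\eta_i$ be their masses, and put $\rho_i=(1+|i|)^{-d-1}$. By \eqref{eq:two} with $p=-d-1$, two points of the cubes $i$ and $i'$ are mapped into a common cube of $\D_m$ with probability at most $e^{CN}\rho_{i-i'}$. The inequalities of Jensen, H\"older and Young give
\[
\int e_m(f^N_\omega\eta)\dx\nu^\N(\omega)\leq2^{ms\beta}e^{CN\beta}\sum_i\eta_i\,(\rho*\eta)_i^\beta\leq\big(e^{CN}\|\rho\|_1\big)^\beta e_m(\eta).
\]
Summing over $m$ proves the conclusion of Lemma \ref{lem:crude}, and with it the theorem.
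\end{proof}

\end{document}
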